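\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\tw}{\widetilde W}
\newcommand{\tv}{\widetilde V}
\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ii}{\mathbf i}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[]{Frobenius manifolds and extended Weyl groups $\tw^{(S)}(A)$ of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D45; Secondary 17B67, 14N35}
\keywords{Kac--Moody Weyl group, Frobenius manifold, orbifold projective line}

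\begin{abstract}
We extend the Weyl group of an arbitrary symmetrizable generalized Cartan matrix by translations attached to several marked nodes. Near the boundary of the orbit space we construct a semisimple Frobenius manifold structure whose monodromy group is the extended group. This carries the constructions of Saito, Dubrovin and Zhang over to all symmetrizable indefinite types. For a star-shaped diagram with any number of legs, we identify the structure with the quantum cohomology of an orbifold projective line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Frobenius manifolds were introduced by B.~Dubrovin \cite{Du} as the geometric form of the WDVV equations. Besides its invariant flat metric, a Frobenius manifold carries a second flat metric, the intersection form. The flat coordinates of the intersection form are multivalued, and the transformations they undergo make up the monodromy group. In the basic examples one can go the other way: one starts from a discrete group and finds a Frobenius manifold on its orbit space.

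For finite Coxeter groups this is due to K.~Saito and Dubrovin \cite{Sa1,Du}. Dubrovin and Y.~Zhang \cite{DZ} treated affine Weyl groups extended by one translation, attached to a marked node of the Dynkin diagram. Other markings and their superpotentials are studied in \cite{DSZZ,BvG,MZ,PvG}, and a variant with non-flat unity in \cite{JLTZ}. Elliptic Weyl groups and Jacobi groups are treated in \cite{Sa2,Ber,Sat}. All these extended groups are built from generalized Cartan matrices of finite or affine type.

For matrices of indefinite type the invariant theory goes back to E.~Looijenga \cite{Lo1}, but we know of flat structures in two cases only. Diagrams with three legs are related to cusp singularities \cite{Lo2}, whose Frobenius manifolds are studied in \cite{ST}. Symmetric matrices of rank two are treated, without extension, in \cite{IOST}. The usual way of finding the unity breaks down in indefinite type. It uses the grading to show that the metric is linear in a basic invariant of top degree, and now some basic invariants have negative degree. This leaves the following problem.

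\smallskip
\emph{Does every symmetrizable Kac--Moody Weyl group have an extension whose orbit space carries a Frobenius manifold structure, with the invariant form as intersection form?}
\smallskip

Our starting point is an idea of D.~Zuo \cite{Z}. He marked two adjacent nodes of $A_l$, adjoined a translation for each, and took as unity the sum of the two corresponding coordinate fields. A term $t^2\log t$ then appears in the potential. We apply this idea to a set $S$ of marked nodes of any size in any diagram. We call $S$ admissible if the unmarked nodes form chains of type $A$ hanging from marked nodes (Definition \ref{adm}). The advantage of allowing many marks is that the set of \emph{all} nodes is always admissible.

Let $A=(A_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $d_iA_{ij}=d_jA_{ji}$, $d_i>0$. In Section \ref{s2} we define the group $\tw^{(S)}(A)$, its basic invariants $y_i$ $(i\in I)$ and $q_k=e^{\tau_k}$ $(k\in S)$, and their degrees $\nu_i$ and $r_k$. The part $\M$ of the orbit space near the boundary $q=0$ is a dense open subset of a polydisc $B$, which can be taken arbitrarily large in the variables $y_i$. We prove the following (see Theorem \ref{main1}).

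\begin{Mthm}\label{mt1}
Let $S$ be admissible, for instance $S=I$, and let $B$ be small enough in the variables $q_k$. There are coordinates $t^i,q_k$ on $B$, and a generically semisimple Frobenius manifold structure of charge $d=1$ on the complement in $\M$ of the hypersurfaces $t^k=t^l$ $(k,l\in S,\ A_{kl}<0)$, such that
\begin{enumerate}
\item the intersection form is the invariant form \eqref{g}, and the monodromy group is $\tw^{(S)}(A)$;
\item $t^i,\tau_k$ are flat coordinates, and the unity and the Euler field are
\begin{equation}\label{eE}
e=\sum_{k\in S}\frac{\p}{\p t^k},\qquad
E=\sum_{i\in I}\nu_it^i\frac{\p}{\p t^i}+\sum_{k\in S}r_k\frac{\p}{\p\tau_k};
\end{equation}
\item the potential is
\begin{equation}\label{F}
\begin{aligned}
F={}&\sum_{k\in S}\frac{(t^k)^2\tau_k}{2d_k}+\sum_LF_L(t)
-\sum_{\{k,l\}\subset S}\frac{A_{kl}}{2d_l}(t^k-t^l)^2\log(t^k-t^l)\\
&+\sum_{0\ne\beta\in\mathbb N^S}q^\beta F_\beta(t).
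\end{aligned}
\end{equation}
Here $L$ runs over the unmarked chains, $F_L$ and $F_\beta$ are weighted homogeneous polynomials, and the series converges.
\end{enumerate}
\end{Mthm}

The simplest admissible set is the centre of a star-shaped diagram. If the legs have $p_1-1,\dots,p_\ell-1$ nodes, one expects to obtain the quantum cohomology of the orbifold line $\mathbb P^1_{p_1,\dots,p_\ell}$. Let $\chi$ be its orbifold Euler characteristic. For $\chi>0$ this is a theorem of T.~Milanov and H.-H.~Tseng \cite{MT} and of P.~Rossi \cite{Ro}; for $\chi=0$ see \cite{SaT}. For $\chi<0$ the groups were studied by Y.~Shiraishi, A.~Takahashi and K.~Wada \cite{STW}. The reconstruction theorems of \cite{IST,Sh} characterize the quantum cohomology, but do not produce a structure on the orbit space. Thus one asks:

\smallskip
\emph{Is the quantum cohomology of every orbifold projective line the orbit space of an extended Weyl group?}
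\smallskip

We answer this as follows (see Theorem \ref{main2}).

\begin{Mthm}\label{mt2}
Let $A$ be the symmetric matrix of a star with legs of $p_1-1,\dots,p_\ell-1$ nodes, where $\ell\ge1$ and $p_a\ge2$ are arbitrary. Let $S$ be its centre and $d_i=1$. After a rescaling of the $t^i$ and a shift of $\tau$, the potential \eqref{F} is the genus zero Gromov--Witten potential of $\mathbb P^1_{p_1,\dots,p_\ell}$, up to quadratic terms.
\end{Mthm}

In general the unity is not a constant field in the coordinates $y_i$. We construct its integral curves as holomorphic discs in the orbit space, and Liouville's theorem takes the place of the degree argument. For $S=I$ the equations of these discs are those that N.~Nekrasov and V.~Pestun \cite{NP} used for the Seiberg--Witten geometry of quiver gauge theories, here with abelian gauge groups. We borrow the form of the equations from them, but use none of their results.

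\section{The extended Weyl groups $\tw^{(S)}(A)$}\label{s2}

Fix $A$, the numbers $d_i$, and a set $S\subset I$ of marked nodes. Put $J=I\setminus S$. The letters $k,l$ always denote marked nodes. A subset of $I$ is of finite type if the corresponding principal submatrix of $A$ is; this includes the empty set.

\begin{de}\label{adm}
A \emph{leg} is a sequence $L=(j_1,\dots,j_{p-1})$ of unmarked nodes, $p\ge2$, together with a marked node $j_p=k(L)$, with the following property. For $1\le m<p$, the only nonzero off-diagonal entries in column $j_m$ of $A$ are $A_{j_{m+1}j_m}=-1$ and, if $m>1$, $A_{j_{m-1}j_m}=-1$. The set $S$ is \emph{admissible} if $J$ is a disjoint union of legs.
\end{de}

From now on $S$ is admissible. Then $J$ is of finite type, and $d_j$ has a constant value $d_L$ on each leg. Put
\[
\nu_k=1,\qquad \nu_{j_m}=\frac mp,\qquad r_k=\sum_{i\in I}\nu_iA_{ik}.
\]
Let $\tv=\C^I\oplus\C^S$ have coordinates $x_i,\tau_k$. Set $\tau_j=0$ for $j\in J$, and
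\[
\al_j=\sum_{i\in I}A_{ij}x_i-\tau_j,\qquad Y_j=e^{x_j},\qquad q_j=e^{\tau_j},\qquad z_j=e^{-\al_j}\qquad(j\in I).
\]
The linear forms $\al_j$ are independent. The reflection $s_j$ replaces $x_j$ by $x_j-\al_j$ and fixes the other coordinates. These reflections generate the Weyl group $W$ of $A$, and the $x_i$ are fundamental weights.

\begin{de}
The group $\tw=\tw^{(S)}(A)$ is generated by $W$ and the translations of $\tv$ by $2\pi\ii(\mathbb Z^I\oplus\mathbb Z^S)$, where $\ii=\sqrt{-1}$.
\end{de}

For $A=A_l$ and $S=\{k\}$ or $\{k,k+1\}$, these are the groups of \cite{DZ} and \cite{Z} in different coordinates. We use the following standard facts \cite[\S3.12 and Chapter 4]{Kac}, \cite{Lo1}.

\begin{itemize}
\item[(W1)] Each $\mu\in Wx_i$, $\mu\ne x_i$, is reached from $x_i$ by a sequence of reflections $s_j$, beginning with $s_i$, each of which subtracts a positive integer multiple of $\al_j$.
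\item[(W2)] Let $\mathcal C$ be the set where all $\re\al_j\ge0$ and $\{j:\re\al_j=0\}$ is of finite type. Then $W\mathcal C$ is open, and $\tw$ acts on it properly discontinuously.
\item[(W3)] If $K\subset I$ is of finite type, the entries of $A_K^{-1}$ are nonnegative. If not, there is a nonzero vector $u\ge0$ supported in $K$ with $\sum_jA_{ij}u_j\le0$ for all $i\in I$.
\end{itemize}

The basic invariants are the $q_k$ and the orbit sums
\[
y_i=\sum_{\mu\in Wx_i}e^\mu=Y_i\sum_\beta z^\beta ,\qquad \mu=x_i-\sum_j\beta_j\al_j .
\]
On a leg we write $v_m=x_{j_m}-x_{j_{m-1}}$ and $w_m=e^{v_m}$ for $1\le m\le p$, with $x_{j_0}=0$. The reflections of the leg permute the $v_m$, and $\sum v_m=x_{k(L)}$.

\begin{lem}\label{conv}
(1) The $y_i$ are holomorphic and $\tw$-invariant on $W\mathcal C$. There is a constant $C$ such that
\begin{equation}\label{est}
|y_i/Y_i-1|\le C|z_i|
\end{equation}
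whenever all $|z_j|\le1$ and $\{j:|z_j|>\frac12\}$ is of finite type.

(2) As functions of $(Y,q)$, the $y_i$ are holomorphic near $(\C^*)^I\times\{0\}$. At $q=0$ we have $y_k=Y_k$ and $y_{j_m}=\sigma_m(w_1,\dots,w_p)$, the elementary symmetric function.
\end{lem}

\begin{proof}
Let $K$ be of finite type, and let $w$ be the longest element of its Weyl group $W_K$. Then $-w$ permutes the $\al_j$, $j\in K$. By (W1), $x_i-w\mu$ is a nonnegative combination of the $\al_j$. Hence the exponents in $y_i$ satisfy
\[
\sum_{j\in K}\beta_j\le\mathrm{const}\cdot\Big(1+\sum_{j\notin K}\beta_j\Big).
\]
So $\sum z^\beta$ converges normally near each compact polydisc on which $|z_j|\le1$ for $j\in K$ and $|z_j|<1$ for $j\notin K$. By (W1), every term other than $1$ is divisible by $z_i$. This gives (1). The same inequality with $K=J$ gives the convergence in (2). By (W1), the terms free of $q$ form the orbit $W_Jx_i$.
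\end{proof}

Fix $0<\delta<\frac12$, sufficiently small in terms of $A$. For any $R>0$ put $R_k=R$ and $R_{j_m}=R^{m/p}\delta^{-m(p-m)/2}$. Then $\prod_iR_i^{-A_{ij}}=\delta$ for $j\in J$. Choose $\varepsilon>0$ with $\varepsilon\prod_iR_i^{-A_{ik}}\le\delta$ for all $k\in S$. Let
\[
B=\{(y,q):|y_i|<R_i/2,\ |q_k|<\varepsilon\}.
\]
Let $\M$ be $B$ with two kinds of subsets removed: the hyperplanes $q_k=0$, and the subspaces $\{y_i=0,\ i\in K\}$ with $K$ not of finite type. The latter have codimension at least two. Finally put
\[
Q=\{|z_i|\le1,\ |Y_i|<R_i,\ |q_k|<\varepsilon\}\subset\tv,\qquad
\Omega=W\cdot\{\text{points of $Q$ with }(y,q)\in B\}.
\]
The next result is a form of Looijenga's theorem \cite{Lo1}. We prove the version that we need.

\begin{thm}[Chevalley-type theorem]\label{chev}
The set $\Omega$ is a connected open subset of $W\mathcal C$, and $\pi=(y,q)$ induces a biholomorphism $\Omega/\tw\to\M$. In particular, the bounded $\tw$-invariant holomorphic functions on $\Omega$ are the bounded holomorphic functions of $(y,q)\in B$.
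\end{thm}

\begin{proof}
Put $\rho_i=|Y_i|/R_i$. If all $\rho_i\le1$ and $|q_k|<\varepsilon$, then
\begin{equation}\label{zb}
|z_j|\le\delta\prod_i\rho_i^{-A_{ij}}\le\delta\rho_j^{-2}.
\end{equation}
For $u$ as in (W3) this gives $\prod|z_j|^{u_j}\le\delta^{\sum u_j}$. So at each point of $Q$ the set $\{j:|z_j|>\delta\}$ is of finite type. Therefore $Q\subset\mathcal C$, the estimate \eqref{est} holds on $Q$, and $\pi(\Omega)\subset\M$. A point near $P\in Q$ is moved into $Q$ by the finite stabilizer of $\re P$, so $\Omega$ is open.

\emph{The map is proper.} Take a sequence in $Q\cap\Omega$ whose images converge in $\M$. Using translations, we may assume that the imaginary parts are bounded. If $\rho_i\ge\frac34$, then \eqref{est} and \eqref{zb} give $|y_i|>R_i/2$. Hence all $\rho_i<\frac34$. Pass to a subsequence along which $\rho_i\to0$ for $i$ in some set $K$, while the other $\rho_i$ have positive limits. Since $|y_i|\le(1+C)|Y_i|$, the set $K$ is of finite type. The inequalities $\re\al_j\ge0$ bound $\sum_{i\in K}A_{ij}\re x_i$ from below for $j\in K$. By (W3) they bound $\re x_i$ from below for $i\in K$. So $K$ is empty, and a subsequence converges in $Q\cap\Omega$.

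\emph{The fibres are finite.} The function $\max_{\mu\in Wx_i}\re\mu$ is invariant, continuous and plurisubharmonic, and it equals $\re x_i$ on $\mathcal C$. It is constant on each connected component of a fibre, by compactness. So $\re x$ takes only countably many values on the preimage of the fibre in $\Omega$. This preimage is an analytic set on which $q$ is constant, so it is discrete.

\emph{The degree is one.} Put $c=1/(4+4C)$. Over a point with all $|y_i|>R_i/4$, any preimage in $Q$ has $\rho_i\ge c$. For fixed $\tau$, the region $c\le\rho_i\le1$ is convex in $x$, and on it $|z_j|\le\delta/c^2$. As $\delta$ is small, the derivative of $x\mapsto(\log y_i)$ is within $\frac12$ of the identity there. So this map is injective and locally biholomorphic, and the degree is at most one.

The convex set $Q'=Q\cap\{\rho_i\le c\}$ is nonempty by \eqref{zb}, and lies in $\Omega$ by \eqref{est}. So $\Omega/\tw\to\M$ is a finite map of degree one from a nonempty normal space to a connected manifold. It is therefore biholomorphic.

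The set $Q'$ is invariant under the translations. It contains a fixed point of each $s_j$: lower $\re x_j$ until $\re\al_j=0$, and then adjust the imaginary part of $x_j$. So the component of $\Omega$ containing $Q'$ is $\tw$-invariant. Since $\M$ is connected, this component is all of $\Omega$. The last assertion follows from Riemann's extension theorem.
\end{proof}

\section{A flat pencil of metrics on the orbit space $\M$}\label{s3}

The forms $\al_i$ $(i\in I)$ and $x_k$ $(k\in S)$ are a basis of $\tv^*$. Define a constant contravariant form by
\begin{equation}\label{g}
g(d\al_i,d\al_j)=-d_iA_{ij},\qquad g(d\al_i,dx_k)=-d_i\delta_{ik},\qquad g(dx_k,dx_l)=0.
\end{equation}
Then $g(d\al_i,\cdot)=-d_i\,\p/\p x_i$, so $g$ is $\tw$-invariant. Let $E$ be the constant vector field with $E(x_i)=\nu_i$ and $E(\tau_k)=r_k$. It annihilates all $\al_j$. Hence $E(y_i)=\nu_iy_i$ and $E(q_k)=r_kq_k$. Degrees will always refer to $E$.

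We introduce affine coordinates $\xi^a$ on $\tv$. The indices $a,b,c,n$ run over $I$ and a second copy $\{\bar k\}$ of $S$, and we set $\nu_{\bar k}=0$. Put $\xi^k=x_k$ and $\xi^{\bar k}=\tau_k$. On a leg with $k(L)=k$, define $\xi^{j_1},\dots,\xi^{j_{p-1}}$ by
\[
v_m=\frac{x_k}p+\theta_m+\sum_{s=1}^{p-1}e^{-s\theta_m}\xi^{j_s},\qquad
\theta_m=\frac{\pi\ii(2m-p-1)}p,\qquad 1\le m\le p.
\]
The forms $v_m-x_k/p$ lie in the span of the roots of $L$, and their products under $g$ are $-d_L(\delta_{mm'}-1/p)$. This span is orthogonal to all $x_l$, all $\tau_l$ and the other legs. Using also $\tau_k=\sum_iA_{ik}x_i-\al_k$, we find
\[
g(d\xi^a,d\xi^b)=\eta^{ab}+\omega^{ab}.
\]
Here the nonzero entries of $\eta$ are
\begin{equation}\label{eta}
\eta^{k\bar k}=\eta^{\bar kk}=d_k,\qquad \eta^{j_mj_{p-m}}=(-1)^pd_L/p .
\end{equation}
The matrix $\omega$ has only entries $\omega^{\bar k\bar l}$, and $\omega^{\bar k\bar l}=d_kA_{kl}$ for $k\ne l$. Thus $g$ and $\eta$ are nondegenerate, and $\eta^{ab}\ne0$ implies $\nu_a+\nu_b=1$.

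For functions $\phi,\psi$ consider the one-form
\[
\Gamma(\phi,\psi)=\sum_{a,b}g(d\xi^a,d\xi^b)\frac{\p\phi}{\p\xi^a}\,d\frac{\p\psi}{\p\xi^b}.
\]
When $\phi,\psi$ run over a coordinate system, its coefficients are the contravariant Christoffel symbols of $g$.

\begin{lem}\label{hol}
In the coordinates $y_i,\tau_k$, the components and the contravariant Christoffel symbols of $g$ are holomorphic functions of $(y,q)\in B$. The determinant $\Delta$ of the components has no multiple factor, and
\begin{equation}\label{D0}
\Delta|_{q=0}=\mathrm{const}\cdot\prod_{k\in S}y_k^2\prod_L\operatorname{disc}\big(w^p-y_{j_1}w^{p-1}+\dots+(-1)^py_{j_p}\big)
\end{equation}
with a nonzero constant.
\end{lem}

\begin{proof}
The functions and one-forms in question are $\tw$-invariant. At a general point of a ramification hypersurface of $\pi$, the stabilizer is a finite group with real linear parts that fixes a hyperplane pointwise. So it has order two, and $\pi$ has the local form $(\zeta,\zeta')\mapsto(\zeta^2,\zeta')$. Hence the functions and forms descend to $\M$ outside codimension two, and $\Delta$ has simple zeros there. By Hartogs' theorem they extend to the part of $B$ where all $q_k\ne0$.

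At a point with $q=0$ and all $\rho_i=c$, the map $(Y,q)\mapsto(y,q)$ is locally biholomorphic, by the proof of Theorem \ref{chev}. Near its image our coefficients are holomorphic and $\Delta\ne0$. So their Laurent expansions contain no negative powers of $q$, and no $q_k$ divides $\Delta$. Finally, $\Delta$ is a constant multiple of $\det(\p y/\p x)^2$, and Lemma \ref{conv}(2) gives \eqref{D0}.
\end{proof}

We now construct the discs. Let $h=(h^i)_{i\in I}$ be a small bounded holomorphic function on $|\lm|>1$. Consider the curve
\begin{equation}\label{curve}
\xi^k=\log\lm+\lm^{-1}h^k(\lm),\qquad \xi^j=\lm^{-\nu_j}h^j(\lm)\quad(j\in J),\qquad \xi^{\bar k}=\tau_k .
\end{equation}
When $\lm$ goes round the origin, the $Y_k$ return to their values and the $w_m$ of each leg are permuted cyclically. So for small $q$, including $q=0$, the functions
\[
T_i(\lm)=y_i(\xi(\lm))
\]
are single-valued on the annulus $1<|\lm|<2$.

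\begin{prop}\label{RH}
For small $(t,q)\in\C^I\times\C^S$ there is a unique small $h$ with $h(\infty)=t$ such that all $T_i$ extend holomorphically to $|\lm|<2$. It depends holomorphically on $(t,q)$. The matrices $\p h/\p t$ for $|\lm|>1$ and $\p T/\p t$ for $|\lm|<2$ are invertible.
\end{prop}

\begin{proof}
The Banach space of bounded holomorphic functions on the annulus is a topological direct sum $\mathcal H_+\oplus\mathcal H_-$. Functions in $\mathcal H_+$ extend to the disc; those in $\mathcal H_-$ extend to $|\lm|>1$ and vanish at infinity. Write $h=t+h_-$ with $h_-\in\mathcal H_-^I$. The map $(h,q)\mapsto T$ is holomorphic, and we must make the $\mathcal H_-$-part of $T$ vanish.

At $h=0$, $q=0$ we have $w_m=e^{\theta_m}\lm^{1/p}$, so $T_k=\lm$ and $T_j=0$ for $j\in J$. At this point $\p\sigma_s/\p v_m=(-1)^{s-1}w_m^s$. Hence the derivative of $T$ with respect to $h$ is
\[
\dot T_k=\dot h^k,\qquad \dot T_{j_s}=(-1)^{s-1}\sum_mw_m^s\dot v_m=(-1)^{s-1}p\,\dot h^{j_s}.
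\]
This is a constant invertible diagonal matrix, so the implicit function theorem applies. At the origin, $\p h/\p t$ is the identity and $\p T/\p t$ is this diagonal matrix. Both stay invertible nearby, uniformly in $\lm$.
\end{proof}

Write $t^{\bar k}=\tau_k$, $\p_a=\p/\p t^a$, $e=\sum_k\p_k$, and
\[
h^i=t^i+f^i(t,q)\lm^{-1}+O(\lm^{-2}),\qquad f^{\bar k}=0,\qquad \Phi(t,q)=(T(0),q).
\]

\begin{lem}\label{cov}
(1) $T(\lm;t+se,q)=T(\lm+s;t,q)$ for small $s$.

(2) $\Phi$ is biholomorphic near the origin, and it carries the field $E$ of \eqref{eE} to the field $E$ on $B$. The function $f^i$ is homogeneous of degree $1+\nu_i$.

(3) At $q=0$ we have $Y_k=T_k=\lm+t^k$, while $T_j=\bar y_j$ is independent of $\lm$ for $j\in J$. For $j$ on a leg $L$, the functions $\bar y_j$ and $f^j$ depend only on the coordinates of $L$ and on $t^{k(L)}$. They are given by formulas that depend only on $p$ and the position of $j$.
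\end{lem}

\begin{proof}
Proposition \ref{RH} holds for any annulus around $0$. By uniqueness, all annuli give the same germ of $h$ at $(t,q)=0$. Consider the curve $\xi(\lm+s)$, and the curve obtained from $\xi(e^{-s}\lm)$ by the time $s$ flow of $E$. Both are again of the form \eqref{curve}, and their functions $T_i$ extend to the disc. The first has parameters $(t+se,q)$, and the second has parameters $(e^{s\nu_i}t^i,e^{sr_k}q_k)$. Uniqueness gives (1) and (2).

For (3), take small constants $\bar y_j$ and put $T_j=\bar y_j$, $T_k=\lm+t^k$. The roots $w_m$ of the polynomial in \eqref{D0} are then the values of one Laurent series $\zeta+O(1)$ at $\zeta=e^{\theta_m}\lm^{1/p}$. So they define a curve of the form \eqref{curve}, leg by leg. By uniqueness and (2), all solutions at $q=0$ arise in this way.
\end{proof}

Since all $\nu_i>0$, a homogeneous holomorphic germ at $(t,q)=0$ is a series in $q$ with polynomial coefficients. By the flow of $E$, it converges near the whole of $\C^I\times\{0\}$. This applies to $f^i$, $\Phi$ and $\Phi^{-1}$. So for any $R$ and all small $\varepsilon$, we may use $\Phi$ to regard $t^i,q_k$ as coordinates on $B$. Identities proved near the origin then hold on $B$.

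\begin{thm}\label{pencil}
Let $g^{ab}$ be the components of $g$ in the coordinates $t^a$, and let $\eta^{ab}$ be the constants \eqref{eta}. Then $\mathcal L_eg=\eta$. For every $\lm$ the metric $g+\lm\eta$ is flat, and its contravariant Christoffel symbols are
\begin{equation}\label{Gam}
\Gamma^{ab}_c=-\sum_n\eta^{an}\p_n\p_cf^b .
\end{equation}
In particular, $g$ and $\eta$ form a flat pencil.
\end{thm}

\begin{proof}
Take $R=10$, and let $(t,q)$ be small with all $q_k\ne0$. For $|\lm|<2$, pull $g$ back by the local biholomorphism $(t,q)\mapsto(T(\lm),q)$. By Lemma \ref{hol}, the components $g_\lm$ and the Christoffel symbols $\Gamma_\lm$ of the resulting flat metric are holomorphic in $|\lm|<2$.

For $|\lm|>1$, pull $g$ back instead by $(t,\tau)\mapsto\xi(\lm)$. The two pull-backs agree on the annulus. Indeed, there $\xi(\lm)\in\Omega$, as one sees by ordering the $w_m$ of each leg by decreasing modulus.

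The Jacobian matrix of the second map is $\operatorname{diag}(\lm^{-\nu_a})H$, where $H=\p(h,\tau)/\p(t,\tau)$. The matrix $H$ is holomorphic and invertible on $1<|\lm|\le\infty$, and
\[
H^a_b=\delta^a_b+\lm^{-1}\p_bf^a+O(\lm^{-2}).
\]
Since $\lm^{\nu_a+\nu_b}(\eta^{ab}+\omega^{ab})=\lm\eta^{ab}+\omega^{ab}$, we obtain
\[
g_\lm=H^{-1}(\lm\eta+\omega)(H^{-1})^{\mathsf T},\qquad
\Gamma_\lm=H^{-1}(\lm\eta+\omega)\,d(H^{-1})^{\mathsf T}.
\]
So $g_\lm$ and $\Gamma_\lm$ are entire functions of $\lm$. At infinity $g_\lm=\lm\eta+O(1)$, and $\Gamma_\lm$ tends to \eqref{Gam}. By Liouville's theorem, $g_\lm=g_0+\lm\eta$ and $\Gamma_\lm$ is constant. Here $g_0=g$ by the definition of $\Phi$. Lemma \ref{cov}(1) gives $g(t+se)=g_s(t)$, so $\mathcal L_eg=\eta$.
\end{proof}

\section{Frobenius manifold structures on the orbit space $\M$}\label{s4}

\subsection{The multiplication}
Let $(\eta_{ab})$ be the inverse of $(\eta^{ab})$, and put $U^a_b=\sum_ng^{an}\eta_{nb}$.

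\begin{lem}\label{ss}
Outside a hypersurface, $U$ has distinct eigenvalues $u_a$, and they are local coordinates. The product $\p_{u_a}\cdot\p_{u_b}=\delta_{ab}\p_{u_a}$ defines there, with $\eta$, $e$ and $E$, a Frobenius manifold of charge $1$ with intersection form $g$.
\end{lem}

\begin{proof}
By Theorem \ref{pencil}, $\det U(t+\lm e)=\det(U(t)+\lm)$. So $\det U$ is a monic polynomial in a linear coordinate along $e$. It equals $\Delta$ up to a unit, so it has no multiple factor by Lemma \ref{hol}. Hence its discriminant is not identically zero, and the eigenvalues are generically distinct.

For a flat pencil with distinct eigenvalues, there are local coordinates in which both metrics are diagonal and each eigenvalue depends only on the corresponding coordinate \cite{Fe}. From $\mathcal L_eU=1$ we get $e(u_a)=1$. So the $u_a$ can be taken as these coordinates, and $e=\sum\p_{u_a}$. The one-form $\eta(e,\cdot)$ is closed because $e$ is constant.

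A flat diagonal metric with parallel $e=\sum\p_{u_a}$ and closed $\eta(e,\cdot)$ defines a Frobenius manifold with the stated product \cite[Lecture 3]{Du}, \cite[\S I.3]{Man}. Finally, $\mathcal L_Eg=0$, and $\mathcal L_E$ multiplies the covariant metric $\eta$ by $1$. So the charge is $1$ and $\mathcal L_EU=U$. Therefore $E=\sum u_a\p_{u_a}$ and $U$ is multiplication by $E$. This says that $g$ is the intersection form.
\end{proof}

\subsection{The potential}
The Christoffel symbols do not determine the third derivatives of the potential with three marked indices. As in \cite{Z}, these derivatives produce the logarithmic terms.

\begin{thm}\label{main1}
The structure of Lemma \ref{ss} has a potential of the form \eqref{F}, with $e(F_\beta)=0$ and $q^\beta F_\beta$ of degree $2$. It extends to the complement in $\M$ of the hypersurfaces $t^k=t^l$ with $A_{kl}<0$, and its monodromy group is $\tw$.
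\end{thm}

\begin{proof}
Put $F_{abc}=\eta(\p_a\cdot\p_b,\p_c)$. Both $F_{abc}$ and $\p_nF_{abc}$ are symmetric in all indices. On a Frobenius manifold of charge $1$, the symbol $\Gamma^{ab}_c$ is $\nu_b$ times $F_{abc}$ with its first two indices raised \cite[Lecture 3]{Du}. For an index $c\notin S$, let $c^*$ be the index with $\eta_{cc^*}\ne0$. Then $\nu_{c^*}=1-\nu_c>0$, and \eqref{Gam} gives
\begin{equation}\label{phi}
F_{abc}=\p_a\p_b\varphi_c,\qquad \varphi_c=-\eta_{cc^*}f^{c^*}/\nu_{c^*}\qquad(c\notin S).
\end{equation}
The function $\varphi_c$ has degree $2-\nu_c$. For $b,c\notin S$, the difference $\p_b\varphi_c-\p_c\varphi_b$ is constant by symmetry. It also has positive degree, so it vanishes.

We integrate the $\varphi_c$ term by term in $q$. For $\beta\ne0$, choose $k$ with $\beta_k\ne0$, and let $\beta_kF_\beta$ be the coefficient of $q^\beta$ in $\varphi_{\bar k}$. By Lemma \ref{cov}(3), $\varphi_{\bar k}=(t^k)^2/2d_k$ at $q=0$. By the same lemma, the functions $\varphi_j|_{q=0}$, $j\in L$, are the derivatives of a polynomial $F_L$ of degree $2$ in $t^{k(L)}$ and the coordinates of $L$. We normalize $F_L$ to vanish when the latter do. Then
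\[
\widehat F=\sum_k\frac{(t^k)^2\tau_k}{2d_k}+\sum_LF_L+\sum_{\beta\ne0}q^\beta F_\beta
\]
converges and satisfies $\p_c\widehat F=\varphi_c$ for all $c\notin S$. Since $e$ is the unity, $\p_a\,e(\varphi_c)=\eta_{ac}$. Hence $e(F_\beta)=0$, and $F_L$ is at most linear in $t^{k(L)}$.

The tensor $N_{abc}=F_{abc}-\p_a\p_b\p_c\widehat F$ vanishes unless all three indices are in $S$. By the symmetry of $\p_nN_{abc}$, it depends only on the $t^k$, $k\in S$. So we can compute it at $q=0$. There the $\p_l$-component of $U\p_k=E\cdot\p_k$ is $\delta_{kl}t^k$. Its $\p_{\bar l}$-component is $\omega^{\bar k\bar l}/d_k$. Its components along the legs do not matter below, since $F_{jlm}=0$ at $q=0$ for $j\in J$ and $l,m\in S$.

For $k,l,m\in S$ with $k\ne l$, associativity gives
\[
\eta(U\p_k\cdot\p_l,\p_m)=\eta(\p_k\cdot U\p_l,\p_m).
\]
At $q=0$ this reads
\[
(t^k-t^l)N_{klm}=\frac{A_{kl}}{d_l}(\delta_{km}-\delta_{lm}),
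\]
where we used $A_{kl}/d_l=A_{lk}/d_k$. The unity axiom gives $\sum_{m\in S}N_{kkm}=0$. These equations determine $N$, and the third derivatives of the logarithmic terms in \eqref{F} satisfy them. So \eqref{F} is a potential. Its third derivatives are single-valued, and holomorphic off the stated hypersurfaces. The structure therefore extends to their complement.

Remove also the hypersurface $\Delta=0$. By Theorem \ref{chev}, $\pi$ restricts to a connected Galois covering of what remains, with group $\tw$. On this covering $x_i,\tau_k$ are flat coordinates of $g$. So the monodromy group is $\tw$.
\end{proof}

This proves Main Theorem \ref{mt1}. We shall need the linear terms of the series.

\begin{prop}\label{first}
The coefficient of $q_k$ in $F$ is the nonzero polynomial
\[
P_k=\frac1{d_k}\prod_{l\in S\setminus\{k\}}(t^l-t^k)^{-A_{lk}}\prod_{j\in J}\bar y_j^{\,-A_{jk}} .
\]
\end{prop}

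\begin{proof}
By \eqref{curve} and \eqref{phi},
\begin{equation}\label{res}
Y_k=\lm+t^k+\Big(\tfrac12(t^k)^2-d_k\frac{\p F}{\p\tau_k}\Big)\lm^{-1}+O(\lm^{-2}).
\end{equation}
By (W1), the terms of $y_k$ linear in $q$ form the orbit $W_Js_kx_k$. So
\[
y_k=Y_k+\frac{q_k}{Y_k}\prod_{l\in S\setminus\{k\}}Y_l^{-A_{lk}}\prod_{L:\,k(L)=k}\ \sum_{m=1}^p\Big(\frac{Y_k}{w_m}\Big)^{-A_{j_{p-1}k}}+O(q^2).
\]
At $q=0$ the inner sum is a polynomial in $\bar y_j$ and $Y_k$. For $Y_k=0$ it reduces to $\bar y_{j_{p-1}}^{\,-A_{j_{p-1}k}}$. The coefficient of $\lm^{-1}$ in $T_k$ vanishes. Taking the residue of the second term at $\lm=-t^k$ and using \eqref{res} gives the formula.
\end{proof}

\subsection{Examples}

\begin{ex}\label{old}
Suppose that all $r_k>0$. Then all our series are polynomials. The function $e(y_i)$ has degree $\nu_i-1\le0$, so it is constant, and $e=\sum_k\p/\p y_k$. For $A=A_l$, $d_i=1$ and $S=\{k\}$ or $\{k,k+1\}$, the data $g$, $e$, $E$ are those of \cite{DZ} and \cite{Z}. They determine the semisimple structure, so we recover the Frobenius manifolds of these papers.
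\end{ex}

\begin{ex}
Let $S=I=\{1,2\}$, $A_{21}=-m$, $A_{12}=-n$, $d_1=m$, $d_2=n$. The matrix is indefinite when $mn>4$. We have $r_1=2-m$, $r_2=2-n$ and
\[
y_1=Y_1+q_1Y_2^mY_1^{-1}+q_1q_2^mY_1^{mn-1}Y_2^{-m}+\cdots .
\]
Put $s=t^2-t^1$. Solving for the discs to second order in $q$ and using \eqref{res}, we get
\begin{align*}
F={}&\frac{(t^1)^2\tau_1}{2m}+\frac{(t^2)^2\tau_2}{2n}+\frac12s^2\log s+\frac{s^m}mq_1+\frac{(-s)^n}nq_2\\
&+\frac{m-1}4s^{2m-2}q_1^2+\frac{n-1}4s^{2n-2}q_2^2-(-1)^ns^{m+n-2}q_1q_2+O(q^3).
\end{align*}
For $m=n=1$ the series stops here, and $F$ is Zuo's potential for $\tw^{(1,2)}(A_2)$.
\end{ex}

\begin{ex}
Take a star with $\ell$ legs of one node each, with $d_i=1$. It is indefinite for $\ell\ge5$. Let $t,\tau$ be the coordinates of the centre. At $q=0$ we have $\bar y_j=2(\lm+t)^{1/2}\sin\xi^j$, so $\bar y_j=2t^j$. Then
\[
F=\frac12t^2\tau+\sum_{j=1}^\ell\Big(\frac14t\bar y_j^2-\frac1{96}\bar y_j^4\Big)+\bar y_1\cdots\bar y_\ell\,e^\tau+O(e^{2\tau}),
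\]
and $E(\tau)=2-\ell/2$.
\end{ex}

\section{The group $\tw^{(S)}(A)$ and the orbifold line $\mathbb P^1_{p_1,\dots,p_\ell}$}\label{s5}

We first show that the potential is determined by its lowest terms. For orbifold lines, results of this kind are proved in \cite{IST,Sh}. Let $S$ be any admissible set, and let $F^0$ be \eqref{F} without the series. It solves the WDVV equations, being the limit of $F$ at $q=0$.

\begin{lem}\label{uniq}
Let $F'=F^0+\sum_{\beta\ne0}q^\beta F'_\beta(t)$ be a formal solution of the WDVV equations. Assume that the $F'_\beta$ are polynomials, $e(F'_\beta)=0$, and $q^\beta F'_\beta$ has degree $2$. If the coefficient of every $q_k$ is nonzero, then $F'=F$ after a rescaling of the $q_k$ in the series.
\end{lem}

\begin{proof}
Let $\circ$ be the product defined by $F^0$, and fix $k\in S$. Then $\p_{\bar k}\circ X=dt^k(X)\p_{\bar k}$. So $\mathfrak m=\ker dt^k$ is an ideal, and it contains $E-t^ke$.

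By \eqref{D0} and Lemma \ref{cov}(3), at $q=0$ and for general $t$ the eigenvalue $t^k$ of $U$ has multiplicity exactly two. Its generalized eigenspace contains $\p_{\bar k}$. The complementary subspace is the image of $(U-t^k)^2$, which lies in $\mathfrak m\circ\mathfrak m$. Since $e\notin\mathfrak m$, the tangent space is spanned by $e$, $\p_{\bar k}$ and $\mathfrak m\circ\mathfrak m$.

Take two solutions of the given form, without the condition on the coefficients of the $q_k$. Suppose that they agree in total $q$-degree less than $|\beta|$, and that $\beta_k\ne0$. Let $G$ be the difference of their terms in $q^\beta$. For constant fields $X,X'\in\mathfrak m$ consider the equation
\[
\eta(\p_{\bar k}\cdot\p_{\bar k},X\cdot X')=\eta(\p_{\bar k}\cdot X,\p_{\bar k}\cdot X').
\]
Subtract its terms in $q^\beta$ for the two solutions. Since $\p_{\bar k}\circ\mathfrak m=0$, we get $\beta_k^2\,(X\circ X')G=0$. Also $e(G)=0$ and $\p_{\bar k}G=\beta_kG$. So if $G\ne0$, the one-form $\beta_k^{-1}d\log G$ is determined by $F^0$ and $k$.

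Apply this to the pair $F,F^0$. By Proposition \ref{first}, the one-form is $d\log(q_kP_k)$. Thus in every case $G$ is a constant multiple of $(q_kP_k)^{\beta_k}$.

In particular, the coefficient of $q_k$ in $F'$ is a nonzero multiple of $P_k$. After a rescaling, $F'$ and $F$ agree to first order. Suppose that they first differ in a term $G$ with $|\beta|\ge2$. Then $G$ is a multiple of $(q_kP_k)^{\beta_k}$, so $\beta_k=|\beta|$ and $G$ has degree $2\beta_k\ge4$. But $G$ has degree $2$, a contradiction.
\end{proof}

Now let $A$ be the symmetric matrix of a star with centre $k$ and legs of $p_1-1,\dots,p_\ell-1$ nodes. Take $S=\{k\}$ and $d_i=1$, and write $t=t^k$, $\tau=\tau_k$. Then
\[
r_k=\chi=2-\sum_{a=1}^\ell\Big(1-\frac1{p_a}\Big).
\]

\begin{thm}\label{main2}
After a rescaling of the coordinates of the legs and a shift of $\tau$, the genus zero Gromov--Witten potential of $\mathbb P^1_{p_1,\dots,p_\ell}$ equals $F$ up to quadratic terms. In particular it converges near $e^\tau=0$, and the quantum cohomology there has monodromy group $\tw^{(S)}(A)$.
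\end{thm}

\begin{proof}
Let $t$ be the coordinate of the unit class, and $\tau$ that of the class of a point. Let $t_{a,s}$ be the coordinate of the twisted sector of age $s/p_a$ at the $a$-th orbifold point, $0<s<p_a$. The Euler field gives $t$, $t_{a,s}$ and $q=e^\tau$ the degrees $1$, $1-s/p_a$ and $\chi$. By the unit, divisor and dimension axioms, the potential is
\[
F^{GW}=\frac12t^2\tau+\sum_{a=1}^\ell G_{p_a}(t,t_{a,1},\dots,t_{a,p_a-1})+\sum_{m\ge1}q^mF_m^{GW}.
\]
Here the $F^{GW}_m$ are polynomials independent of $t$, and $q^mF_m^{GW}$ has degree $2$. The polynomials $G_{p_a}$ count maps of degree zero with a twisted marking. Such a map factors through one orbifold point, so $G_{p_a}$ depends only on $p_a$. The monomial $t_{1,1}\cdots t_{\ell,1}$ occurs in $F_1^{GW}$, because the corresponding invariant counts only the identity map (cf. \cite{IST,Sh}). So $F_1^{GW}\ne0$.

By Lemma \ref{cov}(3) and \eqref{phi}, the polynomial $F_L$ also depends only on $p$. To compare it with $G_p$ we may therefore take $\ell=1$. By Example \ref{old}, our manifold is then the Dubrovin--Zhang manifold of $A_p$ with a marked end node. This is the Frobenius manifold of Laurent polynomials of bidegree $(p,1)$ \cite[\S3]{DZ}, which is isomorphic to the quantum cohomology of $\mathbb P^1_{p,1}$ \cite{MT} (see also \cite{Ro}).

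The isomorphism is affine in flat coordinates and respects $e$ and $E$. The degrees of the coordinates are distinct, and $E(\tau)=1+1/p$ on both sides. So the isomorphism fixes $t$, shifts $\tau$ and rescales the other coordinates. Comparing the terms $\frac12t^2\tau$ shows that the two potentials have the same normalization. Hence $G_p=F_L$ after a rescaling of the coordinates of $L$.

For general $\ell$, make this rescaling on each leg. Then $F^{GW}$ satisfies the hypotheses of Lemma \ref{uniq}, so it equals $F$ after a shift of $\tau$. The last assertion follows from Theorem \ref{main1}.
\end{proof}

\section{Conclusions}

Marking several nodes gives a Frobenius manifold on the orbit space of an extension of every symmetrizable Kac--Moody Weyl group. For star-shaped diagrams one mark suffices, and the result is the quantum cohomology of an orbifold line. We leave the following questions open.

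\begin{itemize}
\item Our structure is constructed near the boundary $q=0$, where the whole monodromy group is already visible. How far does it continue into $W\mathcal C/\tw$ when $A$ is indefinite?
\item Which non-admissible markings of an indefinite diagram lead to Frobenius manifolds? In finite type there are examples in \cite{DSZZ,MZ}.
\item For $S=I$ and symmetric $A$, are the higher genus free energies given by the instanton partition function of the abelian quiver gauge theory, as the comparison with \cite{NP} suggests?
\end{itemize}

\end{document}
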